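# A sharp solvability criterion for the exterior Dirichlet problem for Weingarten graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Benedetti proved that a uniformly elliptic Weingarten equation of minimal type has a nontrivial solution with zero boundary values outside any bounded domain with a uniform interior sphere condition. We replace that condition by a Dini condition, which is necessary and sufficient in a class of obstacles containing all convex bodies. For a convex body it says that the curvature measure of the boundary has logarithmic potential bounded above. Under the Dini condition we also solve the problem uniquely for small nonzero boundary data and small prescribed slope at infinity, once the value at one point is fixed. For general Lipschitz obstacles we show that solvability depends on the Weingarten relation. The relation is only assumed to be Lipschitz.

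## 1. Introduction

For $0<\Lambda\le1$, let $\mathcal F_\Lambda$ be the set of Lipschitz functions $f:[0,\infty)\to\mathbb R$ with $f(0)=0$ and $-1/\Lambda\le f'\le-\Lambda$ a.e. Put $\mathcal F=\bigcup_\Lambda\mathcal F_\Lambda$. A *solution* is a $C^2$ function whose graph, oriented upward, has principal curvatures $k_1\ge k_2$ satisfying
$$k_2=f(k_1).$$
The case $f(t)=-t$ is the minimal surface equation.

An *obstacle* is a nonempty compact set $K\subset\mathbb R^2$ with connected complement $E$. For $\varphi\in C(\partial K)$ and $a\in\mathbb R^2$, let $\mathcal S_f(\varphi,a)$ be the set of solutions $u\in C^2(E)\cap C(\overline E)$ with $u=\varphi$ on $\partial K$ and $Du\to a$ at infinity. We call $K$ *$f$-solvable* if $\mathcal S_f(0,0)\ne\{0\}$. Points of the plane are written $\xi=(x,y)$.

### Previous results

Barbieri, Gálvez, Lian and Zhang [4] described the ends of these surfaces and suggested the exterior problem. The best existence result I know is Benedetti's [5, Theorem 4.1]: if $f\in\mathcal F\cap C^{1,1}_{\rm loc}$ and $K$ is the closure of a domain with a uniform interior sphere condition, then $K$ is $f$-solvable. For such $f$ and $a=0$, he also proved uniqueness and foliation theorems for solutions bounded below [5, Theorems 5.11 and 6.1].

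For minimal graphs, uniqueness and foliation results go back to Krust [8] and Kuwert [10]. Existence for small data, on boundaries that are smooth or satisfy a sphere condition, is treated by Kutev–Tomi [9] and Ripoll–Tomi [12], following Williams [15]. See also [1], and [6] for generalized solutions.

### New results

Let $K$ be compact with complement $E$. For $p\in\partial K$ and a unit vector $\nu$, put
$$\delta_{p,\nu}(r)=\max\{(p-\xi)\cdot\nu:\ \xi\in\overline E,\ |\xi-p|\le r\}\in[0,r],$$
$$\mathcal D_K(p)=\inf_\nu\int_0^1\frac{\delta_{p,\nu}(r)}{r^2}\,dr,\qquad \mathcal D(K)=\sup_{p\in\partial K}\mathcal D_K(p).$$
Finiteness of $\mathcal D(K)$ is invariant under dilations. An interior disc of radius $R$ at $p$ gives $\delta_{p,\nu}(r)\le r^2/(2R)$, so the hypothesis of [5] implies $\mathcal D(K)<\infty$.

For boundary data, put
$$\theta_{p,P}(r)=\max\{|\varphi(q)-\varphi(p)-P\cdot(q-p)|:\ q\in\partial K,\ |q-p|\le r\},$$
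$$\|\varphi\|_*=\sup|\varphi|+\sup_{p\in\partial K}\ \inf_{P\in\mathbb R^2}\Big(|P|+\int_0^\infty\frac{\theta_{p,P}(r)}{r^2}\,dr\Big).$$
This is finite for restrictions of $C^{1,\alpha}$ or $C^{1,\rm Dini}$ functions.

**Theorem A (existence and uniqueness).** *Let $f\in\mathcal F_\Lambda$, let $K\subset\overline B_1$ be an obstacle with $\mathcal D(K)<\infty$, and let $|\xi_0|=4$. There is $C=C(\Lambda)$ such that, if*
$$\|\varphi\|_*,\ |a|,\ |t|\ <\ \varepsilon:=e^{-C(1+\mathcal D(K))},$$
*then exactly one $u\in\mathcal S_f(\varphi,a)$ has $u(\xi_0)=t$. It satisfies $|Du|\le1/2$. In particular, $K$ is $f$-solvable.*

Call a compact set $K$ *almost convex* if there are $c_0,r_*>0$ and a nondecreasing $\omega\ge0$ with $\int_0^1\omega(r)\,dr/r<\infty$ such that, for each $p\in\partial K$:

- **(E)** some unit vector $\nu_p$ satisfies $(q-p)\cdot\nu_p\le|q-p|\,\omega(|q-p|)$ for all $q\in K$;
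- **(I)** $K\cap\overline B_r(p)$ contains a closed disc of radius $c_0r$ whenever $0<r\le r_*$.

This class contains all convex bodies. It also contains closures of bounded Lipschitz domains with a uniform exterior sphere or exterior $C^{1,\rm Dini}$ condition.

**Theorem B (the criterion).** *For an almost convex obstacle $K$, the following are equivalent:*

1. *$K$ is $f$-solvable for some $f\in\mathcal F$;*
2. *$K$ is $f$-solvable for every $f\in\mathcal F$;*
3. *$\mathcal D(K)<\infty$.*

*More generally, if any $f$-solvable obstacle $K$ lies in an almost convex set $K'$, then $\mathcal D_{K'}$ is bounded on $K\cap\partial K'$.*

The *curvature measure* $\mu_K$ of a convex body is the image of arclength on the unit circle under the a.e. defined map sending $n$ to the boundary point with outer normal $n$.

**Corollary C.** *For any $f\in\mathcal F$, a convex body $K$ is $f$-solvable if and only if*
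$$\sup_{p\in\mathbb R^2}\int\log\frac1{|p-q|}\,d\mu_K(q)<\infty.\tag{1}$$
*The convex hull of any $f$-solvable obstacle has nonempty interior and satisfies (1).*

For example, $\{|x|^s+|y|^s\le1\}$ with $1<s<2$ is solvable, although it violates the interior sphere condition. No polygon is solvable. Even $C^1$ regularity is not enough: suppose a convex body is smooth except at one point, near which its boundary is $y=-|x|/\log^\beta(1/|x|)$ with $\beta>0$. Its curvature there is comparable to $|x|^{-1}\log^{-\beta-1}(1/|x|)$, so it is solvable exactly when $\beta>1$.

Condition (E) cannot be dropped. Without it, no criterion independent of $f$ exists.

**Theorem D.** *For every $\Lambda$, there is an obstacle, the closure of a Lipschitz Jordan domain, that is $f$-solvable for no $f\in\mathcal F_\Lambda$ but is solvable for $f(t)=-\Lambda_1t$ with some small $\Lambda_1>0$.*

Uniqueness in Theorem A comes from the next result. It extends the foliation property of [5] to Lipschitz $f$ and arbitrary $a$, without one-sided bounds.

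**Theorem E (ordering).** *Let the obstacle $K$, $f\in\mathcal F$, $\varphi\in C(\partial K)$ and $a\in\mathbb R^2$ be arbitrary. Distinct elements of $\mathcal S_f(\varphi,a)$ are strictly ordered in $E$. For each $\xi_0\in E$, the map $u\mapsto u(\xi_0)$ is a homeomorphism from $\mathcal S_f(\varphi,a)\subset C^2_{\rm loc}(E)$ onto an interval, which may be empty or a point.*

To my knowledge, Theorem B and Corollary C are new even for minimal graphs. Theorem A does not contain the known results for minimal graphs with merely Lipschitz data on smooth boundaries.

Iterating barriers over scales under a Dini condition is a familiar idea from boundary Lipschitz estimates and the Hopf lemma for uniformly elliptic equations [11, 13]. A converse for the Hopf lemma is in [2]. Our equation loses uniform ellipticity at large gradients, and an infinite boundary gradient is compatible with solvability, as the half-catenoid shows. We therefore prove necessity by rotating a supporting plane in $\mathbb R^3$ until it is forced past the vertical.

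## 2. Preliminaries

The class $\mathcal F_\Lambda$ is preserved by dilations of $\mathbb R^3$. It is also preserved by reversal of orientation, which replaces $f$ by $t\mapsto-f^{-1}(-t)$. We quote three facts.

- **(Q1)** On a disc, the Dirichlet problem is solvable for all continuous data ([4, Theorem 1.1], [5, Theorem 2.5]).
- **(Q2)** A locally bounded sequence of solutions has a subsequence converging in $C^2_{\rm loc}$ to a solution [5, Lemma 2.4]. The proof combines Simon's gradient estimate with the curvature and $C^{2,\alpha}$ estimates in [4, §2], all of which hold for Lipschitz $f$.
- **(Q3)** If $u$ is a solution outside a compact set, then $Du$ has a finite limit at infinity and $|D^2u|=O(|\xi|^{-1-\gamma})$ for some $\gamma>0$ ([14, Theorem 6], [4, §2]). In [4] the decay is proved for Lipschitz $f$ after rotating the limit normal to the vertical, which does not affect the decay of curvature.

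**The operator.** Set $f(t)=-t$ for $t<0$, and define
$$S=(1+|P|^2)^{-1/2}(I+P\otimes P)^{-1/2}M(I+P\otimes P)^{-1/2},\qquad F(P,M)=\lambda_{\min}(S)-f(\lambda_{\max}(S)).$$
The equation is $F[u]:=F(Du,D^2u)=0$. Adding $M'\ge0$ to $M$ does not decrease either eigenvalue of $S$. Taking traces gives
$$\Lambda(1+|P|^2)^{-3/2}\operatorname{tr}M'\le F(P,M+M')-F(P,M)\le\Lambda^{-1}\operatorname{tr}M'.$$
Also $|F(P,M)-F(P',M)|\le C|M||P-P'|$ for bounded $P,P'$. Hence, for $C^2$ functions,
$$F[u]-F[v]=a^{ij}(u-v)_{ij}+b^i(u-v)_i,\qquad |b|\le C|D^2v|,\tag{2}$$
with measurable coefficients. Here $C$ and the ellipticity constants depend only on $\Lambda$ and on bounds for $|Du|$ and $|Dv|$.

Let $\mathcal M^+(M)=\Lambda^{-1}\operatorname{tr}M^+-\frac\Lambda3\operatorname{tr}M^-$ and $\mathcal M^-(M)=-\mathcal M^+(-M)$. Since $F(P,0)=0$,
$$\mathcal M^-(M)\le F(P,M)\le\mathcal M^+(M)\qquad\text{for }|P|\le1.\tag{3}$$

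**Comparison and Perron's method.** Call a continuous function $v$ a *subsolution* if at each point it is touched locally from below by a $C^2$ function $w$ with $F[w]\ge0$ near that point. Supersolutions are defined symmetrically. Apply (2) and Hopf's strong maximum principle to the touching functions. This shows that a subsolution minus a supersolution is constant on a connected open set if it attains its maximum there. The comparison principle on bounded open sets follows.

The maximum of two subsolutions is a subsolution. So is the lifting of a subsolution on a disc, defined by (Q1). Given a bounded open set $U$ and $g\in C(\partial U)$, call a subsolution $v\in C(\overline U)$ *admissible* if $v\le g$ on $\partial U$. By (Q2) and the usual argument [7, Theorem 2.12], the supremum of the admissible subsolutions is a solution in $U$, the *Perron solution*. It changes by at most $\sup|g-g'|$ when $g$ is replaced by $g'$.

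**A model barrier.** Put $N=300/\Lambda^2$ and
$$G(x,s)=64\,(|x|-\tfrac12)_+^3+Ns(4-s),\qquad |x|\le1,\quad 0\le s\le3.$$
Then $G$ is $C^2$ and nonnegative, with $0\le G_{xx}\le192$ and $G_{ss}=-2N$. It satisfies
$$\mathcal M^+(D^2G)<0,\qquad G\ge1\ \text{ if }x^2+s^2\ge1,\qquad G\le4Ns\ \text{ if }|x|\le\tfrac12.\tag{4}$$
For the middle inequality, note that either $|x|\ge3/4$ or $s\ge1/2$.

## 3. Proof of Theorem E

Let $u,v\in\mathcal S_f(\varphi,a)$ and $w=u-v$, so $w=o(|\xi|)$. Fix $R_0$ with $K\subset B_{R_0}$. By (2) and (Q3), outside $B_{R_0}$ the function $w$ solves a uniformly elliptic equation
$$Lw=a^{ij}w_{ij}+b^iw_i=0,\qquad |b|\le C(1+|\xi|)^{-1-\gamma}.$$
Set $L=\Delta$ in $B_{R_0}$. Let $L_\sigma$ be obtained by mollifying the coefficients at scale $\sigma<1$. For large $R$, solve
$$L_\sigma h=0\ \text{ in }B_R,\qquad h=w\ \text{ on }\partial B_R.$$

**Step 1: a gradient bound.** We claim that, with $C$ independent of $R$ and $\sigma$,
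$$\sup_{B_{R/2}}|Dh|\le\varepsilon_R:=\frac CR\max_{\partial B_R}|w|.\tag{5}$$
On $\partial B_{R/2}$ this follows from the two-dimensional interior gradient estimate ([7, Theorem 12.4] and interpolation), applied on discs of radius $R/4$ where $|b|\le C/R$. That estimate does not depend on the continuity of the coefficients.

To pass to the interior we use the Bers–Nirenberg similarity principle; see [3] for the tools. With $z=x+iy$, the function $\phi=h_x-ih_y$ satisfies
$$\phi_{\bar z}=\mu\phi_z+\beta\phi,\qquad |\mu|\le k<1,\quad|\beta|\le C|b_\sigma|,$$
where $k$ depends only on the ellipticity. Extend $\mu$ and $\beta$ by zero outside $B_R$.

The Beurling transform $\mathcal B$ has $L^q$ norm tending to $1$ as $q\to2$. Fix conjugate exponents $q<2<q'$ so close to $2$ that $b\in L^q\cap L^{q'}$ and $k\|\mathcal B\|<1$ on both spaces. Then $g=(I-\mu\mathcal B)^{-1}\beta$ is bounded in both spaces, uniformly in $R$ and $\sigma$. By Hölder's inequality, $s=(\pi z)^{-1}*g$ is uniformly bounded, and it solves $s_{\bar z}-\mu s_z=\beta$.

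Thus $\Phi=e^{-s}\phi\in W^{1,2}_{\rm loc}$ solves $\Phi_{\bar z}=\mu\Phi_z$. It is quasiregular and obeys the maximum modulus principle. This proves (5). Note that $\varepsilon_R\to0$.

**Step 2: ordering.** On $A_R=B_R\setminus\overline B_{R_0}$, we have $L_\sigma(w-h)=(L_\sigma-L)w\to0$ in $L^2$ as $\sigma\to0$. By the Alexandrov maximum principle [7, Theorem 9.1], we can choose $\sigma=\sigma(R)$ so that
$$\min_{\partial A_R}(w-h)-\tfrac1R\le w-h\le\max_{\partial A_R}(w-h)+\tfrac1R\quad\text{in }A_R.$$
After exchanging $u$ and $v$ if necessary, $h(0)\ge0$ along a sequence $R\to\infty$. Put $m=\min\{0,\min_{\partial B_{R_0}}w\}$. On both circles of $\partial A_R$ we have $w-h\ge m-h(0)-\varepsilon_RR_0$. So for fixed $|\xi|>R_0$, (5) gives
$$w(\xi)\ge m+h(\xi)-h(0)-\varepsilon_RR_0-\tfrac1R\longrightarrow m.$$
By comparison in $E\cap B_{R_0}$, it follows that $w\ge m$ throughout $E$.

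If $m<0$, this minimum is attained in $E$. Then $w\equiv m$, contradicting the boundary values. Hence $w\ge0$, and so $w\equiv0$ or $w>0$ in $E$.

**Step 3: intermediate values.** Let $u_0<u_1$ belong to $\mathcal S_f(\varphi,a)$, and let $u_0(\xi_0)<t<u_1(\xi_0)$. For $\lambda\in[0,1]$, take the Perron solution in $E\cap B_R$ with data $(1-\lambda)u_0+\lambda u_1$. It lies between $u_0$ and $u_1$, equals them at $\lambda=0,1$, and is continuous in $\lambda$. Choose $\lambda$ so that its value at $\xi_0$ is $t$.

By (Q2), a subsequence converges as $R\to\infty$ to a solution $u$ with $u_0\le u\le u_1$ and $u(\xi_0)=t$. These inequalities and (Q3) give $u\in\mathcal S_f(\varphi,a)$. The same compactness argument, together with Step 2, shows that $u$ depends continuously on $u(\xi_0)$. ∎

## 4. Proof of Theorem A

**Lemma 1.** *Let $K$ be compact and $p\in\partial K$. Let $d$ be nondecreasing, with $\delta_{p,\nu}(r)\le d(r)\le r$ and $\int_0^1d(r)r^{-2}dr\le J$. For $A=e^{C(\Lambda)(1+J)}$, there is $W\in C(\overline E\cap\overline B_3(p))$ such that:*

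1. *$d(|\xi-p|)\le W(\xi)\le A|\xi-p|$, and $W\ge1$ on $\overline E\cap\partial B_3(p)$;*
2. *if $T$ is affine, $\kappa\ge0$ and $|DT|+\kappa A\le1$, then $T+\kappa W$ is a supersolution and $T-\kappa W$ is a subsolution in $E\cap B_3(p)$.*

*Proof.* Take $p=0$ and $\nu=(0,1)$. Put $r_k=3\cdot2^{-k}$, $d_k=d(r_k)$ and $\ell_k=y+2d_k$. On $E_k=\overline E\cap\overline B_{r_k}$ we have $y\ge-d_k$, so
$$\max\{|y|,d_k\}\le\ell_k\le3r_k.$$
On $E_k$ define
$$w_k=\alpha_k\ell_k+\beta_kr_k\,G(x/r_k,\ell_k/r_k),$$
where
$$\alpha_0=\beta_0=1,\qquad\alpha_{k+1}=\alpha_k+4N\beta_k,\qquad\beta_{k+1}=4\alpha_{k+1}d_k/r_k.$$
Then $\alpha_{k+2}=\alpha_{k+1}(1+16Nd_k/r_k)$. Monotonicity of $d$ gives $\sum d_k/r_k\le3+2J$. Therefore $\alpha_k$, $\beta_k$, $|Dw_k|$ and $w_k/r_k$ are all at most $e^{C(1+J)}$.

By the last inequality of (4), on $E_{k+1}$ we have
$$w_k\le\alpha_{k+1}\ell_k\le\alpha_{k+1}\ell_{k+1}+\beta_{k+1}r_{k+1}.$$
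Since $\ell_{k+1}\ge|y|$, the middle inequality of (4) now gives $w_k\le w_{k+1}$ on $\overline E\cap\partial B_{r_{k+1}}$.

Set $W(\xi)=\min\{w_k(\xi):r_k\ge|\xi|\}$ and $W(0)=0$. This function is continuous. It satisfies assertion 1, because $d_k\le w_k\le e^{C(1+J)}r_k$ and $w_0\ge3$ on $\overline E\cap\partial B_3$. At each $\xi\in E\cap B_3$, it is touched from above by some $w_k$ with $r_k>|\xi|$. Since $\mathcal M^+(D^2w_k)\le0$, assertion 2 follows from (3). ∎

We now prove the theorem. Take $A$ from Lemma 1 with $J=\mathcal D(K)+2$, and put $\tau=1/(8A)$. Choose the constant in the theorem so that $10\varepsilon\le\tau$. Note that $|\varphi-a\cdot\xi|\le2\varepsilon$ on $\partial K$.

**Step 1: approximate problems.** For $R>5$ and $h\ge2\varepsilon$, let $u_h$ be the Perron solution in $U=E\cap B_R$ with data $\varphi$ on $\partial K$ and $a\cdot\xi+h$ on $\partial B_R$. Put $\lambda=(h+2\varepsilon)/(R-1)$.

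The affine functions $a\cdot\xi-2\varepsilon$ and $a\cdot\xi-2\varepsilon+\lambda(n\cdot\xi-1)$, with $|n|=1$, lie below the data. The function $a\cdot\xi+h$ lies above them. Hence
$$-2\varepsilon+\lambda(|\xi|-1)_+\le u_h-a\cdot\xi\le h.\tag{6}$$
By (6) and continuity in $h$, we can fix $h$ so that
$$\max_{\partial B_4}(u_h-a\cdot\xi)=\tau.$$
Then (6) gives $\lambda\le\tau$. By comparison, every admissible subsolution is at most $a\cdot\xi+\tau$ on $\overline E\cap\overline B_4$.

**Step 2: the estimate at $\partial K$.** Fix $p\in\partial K$. Choose $\nu$ and $P$ with
$$\int_0^1\frac{\delta_{p,\nu}(r)}{r^2}\,dr\le\mathcal D(K)+1,\qquad|P|+\int_0^\infty\frac{\theta_{p,P}(r)}{r^2}\,dr<\varepsilon.$$
Monotonicity gives $\theta_{p,P}(r)\le\varepsilon r$. So Lemma 1 applies with $d=\max\{\delta_{p,\nu},\theta_{p,P}/\varepsilon\}$.

Put $T=\varphi(p)+P\cdot(\xi-p)$. On $\partial K$ we have $T-2\tau W\le\varphi\le T+2\tau W$. On $\partial B_3(p)\subset E\cap\overline B_4$ we have $|T-a\cdot\xi|\le8\varepsilon$, and therefore
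$$T+2\tau W>a\cdot\xi+\tau,\qquad T-2\tau W<a\cdot\xi-2\varepsilon.$$
By the first inequality, every admissible subsolution lies below $T+2\tau W$ in $E\cap B_3(p)$. By the second, $\max\{T-2\tau W,\ a\cdot\xi-2\varepsilon\}$, extended by $a\cdot\xi-2\varepsilon$ outside $B_3(p)$, is admissible. Thus $|u_h-T|\le2\tau W$, which yields
$$|u_h(\xi)-\varphi(p)|\le\tfrac12|\xi-p|\qquad(p\in\partial K,\ |\xi-p|\le3).\tag{7}$$

**Step 3: the limit.** By (6),
$$h-\lambda(R-|\xi|)\le u_h-a\cdot\xi\le h.$$
So the analogue of (7) holds on $\partial B_R$, and $u_h$ attains its data continuously. For small $e\in\mathbb R^2$, compare $u_h(\cdot+e)$ with $u_h\pm|e|/2$ on $U\cap(U-e)$. This classical translation argument gives $|Du_h|\le1/2$.

Let $R\to\infty$. By (Q2), a subsequence converges to a solution $u^+$ satisfying (7) and
$$|Du^+|\le\tfrac12,\qquad u^+-a\cdot\xi\ge-2\varepsilon,\qquad\max_{\partial B_4}(u^+-a\cdot\xi)=\tau.$$
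By (Q3), $Du^+$ has a limit at infinity. The lower bound on $u^+$ forces this limit to be $a$. Hence $u^+\in\mathcal S_f(\varphi,a)$.

**Step 4: conclusion.** By (2), the nonnegative function $u^+-a\cdot\xi+2\varepsilon$ solves a uniformly elliptic equation without lower-order terms. Harnack's inequality [7, Corollary 9.25] gives $u^+(\xi_0)\ge c(\Lambda)\tau-6\varepsilon$. After enlarging the constant in the theorem, this is at least $\varepsilon$.

Apply the same construction to $-\varphi$, $-a$ and the reflected relation, then change sign. This gives $u^-\in\mathcal S_f(\varphi,a)$ satisfying (7), with $u^-(\xi_0)\le-\varepsilon$.

Theorem E now gives a unique $u$ with $u(\xi_0)=t$. It lies between $u^-$ and $u^+$, so it satisfies (7). Since $|a|<1/2$, the translation argument on large discs gives $|Du|\le1/2$. ∎

## 5. Proof of Theorem B

By Theorem A and scaling, only the last assertion of Theorem B needs proof.

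Let $K$ be $f$-solvable with $f\in\mathcal F_\Lambda$. By Theorem E and reflection, we may assume that some $u\in\mathcal S_f(0,0)$ is positive in $E$. Let $\Sigma$ be its graph over $E$. Then
$$\overline\Sigma=\Sigma\cup(\partial K\times\{0\})\subset\{z\ge0\}.$$

**Lemma 2.** *Let $(x,s,\ell)$ be any orthonormal affine coordinates in $\mathbb R^3$. If $g(x,s)$ is $C^2$, then $\ell-g$ has no local minimum on $\Sigma$ at a point where $|Dg|\le1$ and $\mathcal M^-(D^2g)>0$.*

*Proof.* Near such a point, $\Sigma$ is a graph $\ell=v(x,s)$, and at the point $Dv=Dg$ and $D^2v\ge D^2g$. The function $v$ is a solution for some relation in $\mathcal F_\Lambda$. Then (3) gives $0\ge\mathcal M^-(D^2v)\ge\mathcal M^-(D^2g)>0$. ∎

Place a point of $\partial K$ at the origin, and let $\mathbb B_r$ be the closed ball of radius $r$ about it in $\mathbb R^3$. Write $[m,e,r]$ for the statement
$$y\le e+mz\quad\text{on }\overline\Sigma\cap\mathbb B_r.$$
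The next lemma shows that, when $K$ falls away from the line $y=0$, this plane can be turned toward the vertical at the next scale. The constants are uniform in $m$.

**Lemma 3.** *Let $\rho=1/100$. There are $\varepsilon_0\in(0,1)$ and $c,C>0$, depending only on $\Lambda$, with the following property. Let $m>0$, $0\le e'\le e\le\varepsilon_0r$ and $0\le\eta\le r$. Suppose that:*

- *(a) $[m,e,r]$ holds;*
- *(b) $y\le e'$ on $K\cap\overline B_r$, and $\{0\}\times(0,r]\subset E$;*
- *(c) for one choice of sign, $y\le e'-\eta$ on $K\cap\overline B_r\cap\{r/32\le\pm x\le r/16\}$.*

*Then $[m',e',\rho r]$ holds for some $m'>0$ with*
$$1+m'\le(1+m)\exp\Big(\frac{Ce-c\eta}r\Big).$$

*Proof.* Assume $r=1$ and that the sign in (c) is $+$. Choose $\varepsilon_0\le\rho/2$ with $16N\varepsilon_0\le1$ and $2\varepsilon_0\max|DG|\le1$.

For $m>0$, put $Y=y-e'$, $\sigma=(1+m^2)^{-1/2}$ and
$$s=\sigma(mY+z),\qquad\ell=\sigma(mz-Y).$$
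Then $(x,s,\ell)$ are orthonormal coordinates centred at $(0,e',0)$. Since $z=\sigma(s+m\ell)\ge0$,
$$\ell\ge\sigma|s|\quad\text{on }\overline\Sigma\cap\{s\le0\}.\tag{8}$$
By (b), points of $(\overline\Sigma\setminus\Sigma)\cap\mathbb B_1$ have $s\le0$ and $\ell=-\sigma Y$.

Suppose $|\tau|\le1/2$ and $\ell\ge\tau\sigma s$ on $\overline\Sigma\cap\mathbb B_{r'}\cap\{s\ge0\}$. By (8), the same inequality holds where $s\le0$. Rearranging it gives $[m_\tau,e',r']$, where
$$m_\tau=\frac{m-\tau\sigma}{1+\tau\sigma m}=m-\frac{\tau\sqrt{1+m^2}}{1+\tau\sigma m}.$$
These formulas imply
$$\begin{aligned}1+m\le1+m_\tau&\le(1+m)(1+2|\tau|)&&\text{if }\tau\le0,\\ \tfrac12\le1+m_\tau&\le(1+m)(1-\tau/3)&&\text{if }\tau\ge0.\end{aligned}\tag{9}$$

*Step 1: replacing $e$ by $e'$.* By (a), $\ell\ge-\sigma e$ on $\overline\Sigma\cap\mathbb B_1$. Let $g=-\sigma e\,G(2x,2s)$. We claim that $\ell\ge g$ on the compact set
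$$\overline\Sigma\cap\mathbb B_1\cap\{x^2+s^2\le\tfrac14,\ s\ge0\}.$$
Otherwise, at a negative minimum point $X$ of $\ell-g$ we have $-\sigma e\le\ell<g\le0$. Thus $e>0$ and $G(2x,2s)<1$, so $x^2+s^2<1/4$ by (4). By (8), $s>0$, and hence $X\in\Sigma$. Also $|X|\le\frac12+2e<1$. So $X$ is a local minimum on $\Sigma$, contradicting Lemma 2 and (4).

By the claim and (4), $\ell\ge-8Ne\,\sigma s$ on $\overline\Sigma\cap\mathbb B_{1/5}\cap\{s\ge0\}$. By (9), $[m_1,e',1/5]$ holds with
$$m_1>0,\qquad1+m_1\le(1+m)(1+16Ne).$$

*Step 2: the gain.* Now use the coordinates associated with $m_1$, so that $\ell\ge0$ on $\overline\Sigma\cap\mathbb B_{1/5}$. Fix a smooth closed Jordan region
$$Z\subset\big([-\tfrac1{16},\tfrac1{16}]\times[0,\tfrac1{16}]\big)\cup\big([\tfrac1{32},\tfrac1{16}]\times[-\tfrac1{16},0]\big)$$
that contains $[-\frac1{40},\frac1{40}]\times[0,\frac1{40}]$ and has an interior point $o$ with $s<-1/32$.

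Let $\Psi$ be a diffeomorphism from $Z$ onto the closed unit disc with $\Psi(o)=0$. The function $\psi=1-|\Psi|^2$ has no critical point other than $o$. Hence, for large $n=n(\Lambda)$, a suitable positive multiple $H$ of $\exp(n\psi)-1$ satisfies
$$0\le H\le\tfrac1{32},\qquad|DH|\le1,\qquad H|_{\partial Z}=0,\qquad\mathcal M^-(D^2H)>0\ \text{ on }Z\cap\{s\ge-\tfrac1{32}\}.$$
Moreover, $H>0$ inside $Z$ and $DH\ne0$ on $\partial Z$. So there is $c_1=c_1(\Lambda)\in(0,\frac12]$ with $H\ge c_1s$ on $[-2\rho,2\rho]\times[0,2\rho]$.

We claim that $\ell\ge\sigma\eta H$ on $\overline\Sigma\cap\mathbb B_{1/5}\cap\{(x,s)\in Z\}$. Otherwise, at a negative minimum point $X$ of the difference,
$$0\le\ell<\sigma\eta H\le\sigma\eta/32.$$
Thus $\eta>0$, the point $(x,s)$ is interior to $Z$, and $|X|\le e'+\frac18+\frac1{32}<\frac15$. By (8), $s>-1/32$.

If $X\notin\Sigma$, then $s\le0$, and the shape of $Z$ forces $\frac1{32}\le x\le\frac1{16}$. Then (c) gives $\ell=-\sigma Y\ge\sigma\eta$, which is impossible. So $X$ is a local minimum on $\Sigma$, contradicting Lemma 2. This proves the claim.

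It follows that $\ell\ge c_1\eta\,\sigma s$ on $\overline\Sigma\cap\mathbb B_\rho\cap\{s\ge0\}$. By (9), $[m_2,e',\rho]$ holds with
$$\tfrac12\le1+m_2\le(1+m_1)(1-c_1\eta/3).$$

*Step 3: positivity.* Put $m'=m_2+2e'/\rho$. Since $z\ge0$, the statement $[m',e',\rho]$ holds. Also $1+m'\le(1+m_2)(1+4e/\rho)$, which together with Steps 1 and 2 gives the required bound.

It remains to show $m'>0$ when $m_2\le0$. By (b) and continuity of $u$ at the origin, the curve $y\mapsto(0,y,u(0,y))$ meets $\partial\mathbb B_\rho$ at a point with $y>0$. There $y\le e'\le\rho/2$, so $z\ge\rho/2$. Hence $0<y\le e'+m_2\rho/2$, that is, $m'>0$. ∎

**Lemma 4.** *Let $\omega\ge0$ be nondecreasing with $\omega(2r_0)\le\rho\varepsilon_0/4$. Suppose $y\le|\xi|\,\omega(|\xi|)$ on $K\cap\overline B_{2r_0}$. Put $r_k=\rho^kr_0$, and let $\eta_k\in[0,r_k]$ satisfy (c) with $r=r_k$ and $e'=r_k\omega(r_k)$. Then, for every $n$,*
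$$c\sum_{k<n}\frac{\eta_k}{r_k}\le\log\Big(1+\frac{r_0}{u_*}\Big)+C+C\sum_{k<n}\omega(r_k).\tag{10}$$
*Here $c,C$ depend only on $\Lambda$, and*
$$u_*=\min\{u(\xi):\ \varepsilon_0r_0/2\le\operatorname{dist}(\xi,K)\le r_0\}>0.$$

*Proof.* Put $e_0=\varepsilon_0r_0$ and $e_{k+1}=r_k\omega(r_k)$. Then $e_{k+1}\le e_k\le\varepsilon_0r_k$. Since $\omega(2r_0)<1$, condition (b) holds at scale $r_k$ with $e'=e_{k+1}$.

A point of $\overline B_{r_0}$ with $y>e_0$ has distance between $e_0/2$ and $r_0$ from $K$. So $[m_0,e_0,r_0]$ holds with $m_0=r_0/u_*$. Iterating Lemma 3 gives
$$1<1+m_n\le(1+m_0)\exp\sum_{k<n}\frac{Ce_k-c\eta_k}{r_k},$$
and (10) follows. ∎

Now let $K\subset K'$ with $K'$ almost convex, and let $p\in K\cap\partial K'$. Take $p=0$ and $\nu_p=(0,1)$. Fix $r_0\le\min\{r_*,1/4\}$, independent of $p$, with
$$\omega(2r_0)\le\min\{\rho\varepsilon_0/4,\ c_0/512\}.$$
For $r\le r_0$, let $\eta(r)$ be the largest $\eta\in[0,r]$ for which (c) holds for $K'$ with $e'=r\omega(r)$. Then (c) also holds for $K$.

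**Lemma 5.** *With $c_2=c_0/1024$, and with $\delta_{p,\nu_p}$ computed for $K'$,*
$$\delta_{p,\nu_p}(c_2r)\le\eta(r)+2r\,\omega(2r)\qquad(0<r\le r_0).$$

*Proof.* Write $\delta=\delta_{p,\nu_p}(c_2r)$ and $\eta=\eta(r)$. We may assume $\eta<\delta$, so $\eta<r$. Choose $\xi\in\overline{\mathbb R^2\setminus K'}$ with $|\xi|\le c_2r$ and second coordinate $-\delta$.

By maximality of $\eta$, there are points $q^\pm\in K'\cap\overline B_r$ with $\pm x\ge r/32$ and $-\eta\le y\le r\omega(r)$. By (I), $K'\cap\overline B_r$ contains a disc of radius $c_0r$. By (E), its centre $q^0$ has $y\le-c_0r/2$.

Let $n=(n_1,n_2)$ be a unit vector, and choose $q\in\{q^+,q^-\}$ according to the sign of $n_1$. There are three cases.

- If $n_2\ge0$, then $(q-\xi)\cdot n\ge|n_1|r/64+n_2(\delta-\eta)\ge\delta-\eta$.
- If $n_2<0$ and $|n_1|\ge c_0/8$, then $q\cdot n\ge c_0r/256-r\omega(r)\ge2c_2r$.
- If $n_2<0$ and $|n_1|<c_0/8$, then $q^0\cdot n\ge3c_0r/8-c_0r/8\ge2c_2r$.

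Since $|\xi|,\delta\le c_2r$, in every case the support function of $\Gamma=\operatorname{conv}(K'\cap\overline B_r)$ at $n$ is at least $\xi\cdot n+\delta-\eta$. So $\Gamma$ contains the closed disc of radius $\delta-\eta$ about $\xi$. It also contains the disc of that radius about $q^0$.

The segment $[\xi,q^0]$ contains a point $\zeta\in\partial K'$. By convexity, $\Gamma$ contains the disc of radius $\delta-\eta$ about $\zeta$. But (E) at $\zeta$ gives $(q-\zeta)\cdot\nu_\zeta\le2r\omega(2r)$ for all $q\in\Gamma$. Hence $\delta-\eta\le2r\omega(2r)$. ∎

Since $\delta_{p,\nu_p}$ is nondecreasing, Lemma 5 gives
$$\mathcal D_{K'}(p)\le\log\frac1{c_2r_0}+\frac1{c_2\rho}\sum_{k\ge0}\Big(\frac{\eta(r_k)}{r_k}+2\omega(2r_k)\Big).$$
By (10) and the Dini condition on $\omega$, the right side is bounded independently of $p$. This proves Theorem B. ∎

**Remark.** The exponential dependence on $\mathcal D(K)$ in Theorem A is necessary. Let $K$ be convex with $B_{1/2}\subset K\subset\overline B_1$, and let $u\in\mathcal S_f(0,0)$ be positive with $|Du|\le1/2$. The constants above then depend only on $\Lambda$, and the last display with (10) gives $u_*\le Ce^{-c\mathcal D(K)}$. Harnack's inequality gives the same bound for $u(\xi_0)$.

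## 6. Proof of Corollary C

Let $K$ be a convex body, $\mu=\mu_K$, and $p=0\in\partial K$. The potential in (1) at $p$ differs from
$$V(p)=\int_0^1\mu(\overline B_r(p))\,\frac{dr}r$$
by an amount bounded independently of $p\in\partial K$. We compare $V(p)$ with $\mathcal D_K(p)$.

*Upper bound for $\mathcal D_K$.* Let $\nu$ be an outer normal at $0$, and let $\xi\in\overline E\cap\overline B_r$. Let $q$ be the point of $K$ nearest to $\xi$. Write $\xi=q+tn$, with $t\ge0$ and $n$ an outer normal at $q$. Then $|q|\le r$ and $\xi\cdot n\ge q\cdot n\ge0$, so $-\xi\cdot\nu\le r|n-\nu|$.

The curve $\partial K$ is bi-Lipschitz equivalent to a circle. So some boundary arc from $0$ to $q$ lies in $\overline B_{Cr}$, where $C=C(K)$. The normals along this arc fill a circular arc containing $\nu$ and $n$. Therefore
$$\delta_{0,\nu}(r)\le r\,\mu(\overline B_{Cr}),$$
and $\mathcal D_K(p)\le V(p)+C'(K)$.

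*Upper bound for $V$.* Suppose $\int_0^1\delta_{0,\nu}(r)r^{-2}dr<\infty$, and take $\nu=(0,1)$. Then $\delta_{0,\nu}(r)=o(r)$. Thus $K$ contains an initial segment of every ray from $0$ into $\{y<0\}$, and convexity gives $K\subset\{y\le0\}$.

Put $\delta=\delta_{0,\nu}(3r)$, and first suppose $\delta\le r$. Let $q\in\partial K\cap\overline B_r$ have outer normal $n$. The points $q-(0,2r)$ and $(\pm2r,-\delta)$ lie in $K$. The first gives $n_2\ge0$, and the other two give $|n_1|\le\delta/r$. Hence
$$\mu(\overline B_r)\le2\pi\,\delta_{0,\nu}(3r)/r.$$
This also holds when $\delta>r$, because $\mu$ has mass $2\pi$. Integrating gives $V(p)\le C(1+\mathcal D_K(p))$.

If (1) holds, the first bound and Theorem A show that $K$ is $f$-solvable.

Conversely, let $K$ be any $f$-solvable obstacle. If its convex hull had empty interior, $K$ would lie in a triangle $K'$ with a vertex $p\in K$. The measure $\mu_{K'}$ has an atom at $p$, so the second bound would give $\mathcal D_{K'}(p)=\infty$. This contradicts Theorem B.

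Thus $K'=\operatorname{conv}K$ is a convex body. Its extreme points lie in $K$, so $\operatorname{supp}\mu_{K'}\subset K\cap\partial K'$. By Theorem B and the second bound, the potential is bounded above on this support.

For arbitrary $\xi$, let $p$ be a nearest point of the support. Then $|p-q|\le2|\xi-q|$ for every $q$ in the support. So the potential at $\xi$ exceeds that at $p$ by at most $2\pi\log2$. ∎

## 7. Proof of Theorem D

Let $\rho=1/100$, and let $\varepsilon_1>0$ be small. Choose an even Lipschitz function $g$, smooth away from $0$, with
$$g(\rho x)=\rho g(x),\qquad g(x)\le\varepsilon_1|x|,\qquad g(1)=\varepsilon_1,\qquad g\le-\tfrac1{32}\ \text{ on }[\tfrac1{32},\tfrac1{16}].$$
Let $K\subset\overline B_1$ be the closure of a Jordan domain whose boundary is smooth except at $0$, and which agrees with $\{y\le g(x)\}$ on $\overline B_{2r_0}$. Here $r_0$ is a small integer power of $\rho$. Put $r_k=\rho^kr_0$.

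*Nonexistence.* Suppose $K$ is $f$-solvable for some $f\in\mathcal F_\Lambda$. Lemma 4 applies with $\omega\equiv\varepsilon_1$ and $\eta_k=r_k/32$. It gives $cn/32\le\mathrm{const}+C\varepsilon_1n$ for all $n$. This is impossible once $\varepsilon_1=\varepsilon_1(\Lambda)$ is small enough. Fix such an $\varepsilon_1$.

*Existence.* Put
$$Q=[-1,1]\times[-\varepsilon_1,\varepsilon_1],\qquad w=(y/\varepsilon_1)^2+\rho^2(1-x^2).$$
Then $w\ge0$ on $Q$, $w\ge1$ on the horizontal sides of $Q$, and $w\le2\rho^2\le\rho$ on $\rho Q$. The vertical sides of every $r_kQ$ lie in $K$.

The constant matrix $D^2w$ is indefinite. Hence, for $f(t)=-\Lambda_1t$ with $\Lambda_1$ small enough,
$$F(P,\lambda D^2w)\le0\qquad\text{for all }|P|\le1,\ \lambda>0.$$
Fix this $f$. Carry out Step 1 of Section 4 with $\varphi=0$, $a=0$, $\varepsilon=0$, and a small $\tau>0$ independent of $R$. Then $u_h\ge0$, and every admissible subsolution $v$ satisfies $v\le\tau$ on $\overline E\cap\overline B_4$.

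For small $\tau$, each function $\tau\rho^kw(\xi/r_k)$ has gradient at most $1$ on $r_kQ$, so it is a supersolution there. If $v\le\tau\rho^k$ on $\overline E\cap r_kQ$, comparison with this function gives $v\le\tau\rho^{k+1}$ on $\overline E\cap r_{k+1}Q$. By induction,
$$v\le C_1\tau|\xi|\quad\text{on }\overline E\cap\overline B_4,\tag{11}$$
with $C_1$ depending only on $K$.

Let $p\in\partial K\setminus\{0\}$. By smoothness and self-similarity, $K$ has an interior disc at $p$ of radius $c|p|$, with $c$ independent of $p$. Lemma 1, applied to $K/|p|$ at $p/|p|$, gives a barrier $W$ whose constant $A$ is independent of $p$. Require $4C_1\tau A\le1/2$. By (11) and comparison in $E\cap B_{3|p|}(p)$,
$$v(\xi)\le4C_1\tau|p|\,W(\xi/|p|)\le\tfrac12|\xi-p|.$$
For $3|p|\le|\xi-p|\le3$, including the case $p=0$, the same bound follows directly from (11).

Thus (7) holds. Step 3 of Section 4 now gives $u^+\in\mathcal S_f(0,0)$ with $\max_{\partial B_4}u^+=\tau>0$. ∎
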